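\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\newcommand{\YES}{\textsc{Yes}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bg}{\mathbf{g}}
\DeclareMathOperator{\AIP}{AIP}
\DeclareMathOperator{\PCSP}{PCSP}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Approximate Graph Colouring and Alternating Sums}
\author{Claude}
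\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ciardo and \v{Z}ivn\'y that every level of the affine integer programming ($\AIP$) hierarchy fails to solve approximate graph colouring. Sliding a threshold along the $q$ vertices of a graph produces $2q-1$ assignments of three colours. Their alternating sum satisfies all levels of the hierarchy, because the assignments that make a given edge monochromatic cancel in pairs. The proof uses only the definition of the hierarchy.
\end{abstract}

\section{Introduction}
\label{sec_intro}

Fix integers $3\leq c\leq d$. In the decision version of \emph{approximate graph colouring} (AGC), one has to tell $c$-colourable graphs from graphs that are not even $d$-colourable. The study of this problem goes back to~\cite{GJ76}. NP-hardness was proved for $c=3$, $d=4$ in~\cite{KLS00}, for $d=2c-1$ in~\cite{BBKO21}, and for $c\geq 4$, $d=\binom{c}{\lfloor c/2\rfloor}-1$ in~\cite{WZ20}. A recent preprint~\cite{OpenAI26} announces it for all $c$ and $d$.

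AGC belongs to the family of \emph{promise constraint satisfaction problems}. A \emph{digraph} $\GG$ has a finite nonempty vertex set $\V(\GG)$ and an edge set $\E(\GG)\subseteq\V(\GG)^2$; it is \emph{loopless} if every edge has two distinct endpoints. We write $\GG\to\HH$ if there is a \emph{homomorphism} from $\GG$ to $\HH$, i.e., a map $\V(\GG)\to\V(\HH)$ sending edges to edges. For $\HH\to\tilde\HH$, the problem $\PCSP(\HH,\tilde\HH)$ is to tell inputs with $\GG\to\HH$ from inputs with $\GG\not\to\tilde\HH$. In this language AGC is $\PCSP(\K_c,\K_d)$, where the \emph{clique} $\K_n$ has vertex set $[n]=\{1,\dots,n\}$ and an edge $(a,b)$ for all $a\neq b$.

The \emph{affine integer programming} ($\AIP$) relaxation~\cite{BG19,BBKO21} expresses $\GG\to\HH$ by linear equations in $\{0,1\}$-valued unknowns, and then lets the unknowns range over $\Z$. The $k$-th level of the associated hierarchy has an unknown for each assignment to at most $k$ vertices. Ciardo and \v{Z}ivn\'y~\cite{CZ23crystals} proved, with no complexity assumption, that no level solves AGC. Their proof starts from a characterisation of the hierarchy in terms of minions and tensor powers~\cite{CZ23minions}, which they use to reduce the theorem to the existence of certain tensors called \emph{crystals}. Crystals are then obtained from a general result on gluing compatible low-dimensional tensors, established by a nested induction.

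Opr\v{s}al has since observed, as a consequence of their work, that this hierarchy collapses to its first level (see~\cite{BHZ26}). Lower bounds for AGC are also known against stronger algorithms. The hierarchy combining linear programming with $\AIP$ is treated in~\cite{CZhollow}, by means of crystals satisfying an additional sparsity condition. Cohomological $k$-consistency is treated in~\cite{CGP26}, by means of pseudo-reduction operators for random regular graphs.

\paragraph{Contributions}
We prove the theorem of~\cite{CZ23crystals} by writing down a solution to the equations. Place the vertices on a line, and colour each of them according to whether it lies before, at, or after a threshold. Move the threshold from the first vertex to the last, stopping at every vertex and once in every gap, and give the resulting assignments the weights $+1,-1,\dots,+1$. The weights add up to one, while those of the assignments violating any given edge add up to zero.

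This yields the full statement proved in~\cite{CZ23crystals}: With three or more colours, every level accepts every loopless digraph. From that paper we keep the idea of taking all the unknowns to be marginals of a single integer weighting of global assignments. What is new, to the best of our knowledge, is the explicit weighting. It makes the gluing result unnecessary, and since it can be substituted directly into the equations, the characterisation from~\cite{CZ23minions} is not needed either.

The whole proof is in Section~\ref{sec_agc}. Sections~\ref{sec_crystals} and~\ref{sec_proofs} are not used in it. They explain the connection with crystals and, for completeness, give a short proof of the general existence theorem for crystals, which is the other main result of~\cite{CZ23crystals}.

\section{Overview}
\label{sec_overview}

We use the hierarchy exactly as defined in~\cite{CZ23crystals}. Fix digraphs $\GG,\HH$ and an integer $k\geq 2$. There is an unknown $\lambda_S(f)$ for each $S\subseteq\V(\GG)$ with $1\leq|S|\leq k$ and each $f:S\to\V(\HH)$. There is also an unknown $\lambda_\bg(f)$ for each $\bg=(g_1,g_2)\in\E(\GG)$ and each $f:\{g_1,g_2\}\to\V(\HH)$. For all such $S$ and $\bg$, the equations are
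\[
\begin{array}{lll}
\mbox{(AIP1)} & \displaystyle\sum_{f:S\to\V(\HH)}\lambda_S(f)=1, & \\[18pt]
\mbox{(AIP2)} & \displaystyle\lambda_R(f)=\sum_{h:S\to\V(\HH),\;h|_R=f}\lambda_S(h)
& \mbox{for }\emptyset\neq R\subseteq S,\ f:R\to\V(\HH),\\[18pt]
\mbox{(AIP3)} & \displaystyle\lambda_R(f)=\sum_{h:\{g_1,g_2\}\to\V(\HH),\;h|_R=f}\lambda_\bg(h)
& \mbox{for }\emptyset\neq R\subseteq\{g_1,g_2\},\ f:R\to\V(\HH),\\[18pt]
\mbox{(AIP4)} & \lambda_\bg(f)=0
& \mbox{whenever }(f(g_1),f(g_2))\notin\E(\HH).
\end{array}
\]
We write $\AIP^k(\GG,\HH)=\YES$ if they have a solution over $\Z$. The $k$-th level \emph{solves} $\PCSP(\HH,\tilde\HH)$ if every $\GG$ with $\AIP^k(\GG,\HH)=\YES$ satisfies $\GG\to\tilde\HH$. (The basic relaxation keeps only the equations with $|S|=|R|=1$, so it accepts whatever the second level accepts and needs no separate treatment.)

\begin{thm}[\cite{CZ23crystals}]
\label{thm_main}
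For all integers $3\leq c\leq d$ and $k\geq 2$, the $k$-th level of the $\AIP$ hierarchy does not solve $\PCSP(\K_c,\K_d)$.
\end{thm}

\subsection{Approximate graph colouring}
\label{sec_agc}

As in~\cite{CZ23crystals}, Theorem~\ref{thm_main} is a consequence of the following stronger statement.

\begin{prop}
\label{prop_accept}
$\AIP^k(\GG,\K_n)=\YES$ for every loopless digraph $\GG$, every $k\geq 2$, and every $n\geq 3$.
\end{prop}

\begin{example}
\label{ex_K4}
Before the proof, we show the solution for $\GG=\K_4$. Name the vertices $0,2,4,6$, and consider the seven weighted assignments in the columns below.
\[
\begin{array}{c|ccccccc}
\mbox{threshold }t & 0&1&2&3&4&5&6\\
\mbox{weight} & +1&-1&+1&-1&+1&-1&+1\\
\hline
\mbox{vertex }0 & 2&1&1&1&1&1&1\\
\mbox{vertex }2 & 3&3&2&1&1&1&1\\
\mbox{vertex }4 & 3&3&3&3&2&1&1\\
\mbox{vertex }6 & 3&3&3&3&3&3&2
\end{array}
\]
The total weight is $1$. The vertices $2$ and $4$, say, share the colour $3$ for $t=0,1$ and share the colour $1$ for $t=5,6$. In both cases the weights cancel.
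\end{example}

\begin{proof}[Proof of Proposition~\ref{prop_accept}]
Name the vertices of $\GG$ by the even numbers $0,2,\dots,2m$. For each integer $0\leq t\leq 2m$, define $\chi_t:\V(\GG)\to[n]$ by
\[
\chi_t(v)=
\begin{cases}
1&\mbox{if }v<t,\\
2&\mbox{if }v=t,\\
3&\mbox{if }v>t.
\end{cases}
\]
For each nonempty $S\subseteq\V(\GG)$ and each $f:S\to[n]$, take the integer
\begin{equation}
\label{eqn_solution}
\lambda_S(f)=\sum_{t\,:\;\chi_t|_S=f}(-1)^t,
\end{equation}
and let $\lambda_\bg=\lambda_{\{g_1,g_2\}}$ for each edge $\bg=(g_1,g_2)$.

For a fixed $S$, each $t$ contributes to exactly one $\lambda_S(f)$. Hence $\sum_f\lambda_S(f)=\sum_{t=0}^{2m}(-1)^t=1$, which is (AIP1). For $R\subseteq S$, grouping the terms of $\lambda_R(f)$ according to $h=\chi_t|_S$ gives (AIP2), and the case $S=\{g_1,g_2\}$ is (AIP3).

To check (AIP4), let $u<v$ be the endpoints of an edge, which are distinct as $\GG$ is loopless. A map $f:\{u,v\}\to[n]$ violates this edge precisely when $f(u)=f(v)=a$ for some $a\in[n]$. The values of $t$ with $\chi_t(u)=\chi_t(v)=a$ are
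\[
v+1,\dots,2m\quad\mbox{if }a=1,\qquad\qquad
0,\dots,u-1\quad\mbox{if }a=3,
\]
and there are none for any other $a$. Since $u$ and $v$ are even, in every case we have an even number (possibly zero) of consecutive integers. Their signs $(-1)^t$ cancel, so $\lambda_{\{u,v\}}(f)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Proposition~\ref{prop_accept} gives $\AIP^k(\K_{d+1},\K_c)=\YES$, whereas $\K_{d+1}\not\to\K_d$.
\end{proof}

\begin{rem}
The hierarchy of~\cite{CZ23crystals} allows $\lambda_S(f)\neq 0$ for maps $f$ that are not partial homomorphisms, and both the original proof and ours rely on this. Some authors forbid such maps (see the discussion in~\cite{BHZ26}). That is a different algorithm, for which Proposition~\ref{prop_accept} is false: Its fourth level already detects that $\K_4\not\to\K_3$.
\end{rem}

\subsection{Crystals revisited}
\label{sec_crystals}

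We now relate~\eqref{eqn_solution} to the objects of~\cite{CZ23crystals}, writing sets of indices in place of the increasing tuples used there. Fix positive integers $q,n_1,\dots,n_q$. A \emph{tensor on} $I\subseteq[q]$ is a function $T:\prod_{i\in I}[n_i]\to\Z$. Its \emph{projection} onto $J\subseteq I$ is the tensor $\pi_JT$ on $J$ given by
\[
(\pi_JT)(\bb)=\sum_{\ba\,:\;\ba|_J=\bb}T(\ba).
\]
For $i<j$, we read a tensor on $\{i,j\}$ as a matrix whose rows are indexed by the $i$-th coordinate.

\begin{defn}[\cite{CZ23crystals}]
Suppose that $n_1=\dots=n_q=n$, and let $M\in\Z^{n\times n}$. A \emph{$q$-dimensional $M$-crystal} is a tensor $C$ on $[q]$ such that $\pi_{\{i,j\}}C=M$ for all $1\leq i<j\leq q$.
\end{defn}

\begin{example}
Take $n=3$ and two vertices $u<v$ in the proof of Proposition~\ref{prop_accept}. The pair $(\chi_t(u),\chi_t(v))$ equals $(2,3)$ for $t=u$, equals $(1,3)$ for $u<t<v$, and equals $(1,2)$ for $t=v$; all other values of $t$ cancel. Therefore,
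\[
\lambda_{\{u,v\}}=M=\begin{bmatrix}0&1&-1\\0&0&1\\0&0&0\end{bmatrix}
\]
regardless of $u$ and $v$. So, for $q=|\V(\GG)|$, the tensor $\lambda_{\V(\GG)}$ is a $q$-dimensional $M$-crystal with just $2q-1$ nonzero entries, each equal to $\pm1$. Exchanging the colours $1$ and $2$ turns $M$ into the matrix used in~\cite{CZ23crystals}.
\end{example}

This one family of crystals is enough for Theorem~\ref{thm_main}. The general existence result reads as follows.

\begin{thm}[\cite{CZ23crystals}]
\label{thm_crystals}
If the vector of row sums of $M\in\Z^{n\times n}$ equals its vector of column sums, then $M$-crystals exist in every dimension $q\geq 1$.
\end{thm}

It is a special case of the gluing result mentioned in the Introduction, which we prove in Section~\ref{sec_proofs}. In the terminology of~\cite{CZ23crystals}, the result says that an album of pictures is realisable exactly when it is realistic.

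\begin{prop}[\cite{CZ23crystals}]
\label{prop_gluing}
Let $p\geq 1$, and let $C_I$ be a tensor on $I$ for each $p$-element set $I\subseteq[q]$. There is a tensor $C$ on $[q]$ with $\pi_IC=C_I$ for all such $I$ if and only if $\pi_{I\cap J}C_I=\pi_{I\cap J}C_J$ whenever $|I\cap J|=p-1$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm_crystals}]
Take $p=2$ and $C_I=M$ for all $I$. The projections of $M$ onto a single coordinate are its vectors of row sums and of column sums. These coincide, so Proposition~\ref{prop_gluing} applies.
\end{proof}

\section{Proof of the gluing result from Section~\ref{sec_crystals}}
\label{sec_proofs}

We change basis so that projecting a tensor amounts to deleting some of its coordinates. The idea is not new. These coordinates are standard in the study of no-signalling distributions (cf.~\cite{CG04}), where a real-valued counterpart of Proposition~\ref{prop_gluing} was proved by Abramsky and Brandenburger~\cite[Theorem~5.9]{AB11}.

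\begin{prop*}[Proposition~\ref{prop_gluing} restated]
Let $p\geq 1$, and let $C_I$ be a tensor on $I$ for each $p$-element set $I\subseteq[q]$. There is a tensor $C$ on $[q]$ with $\pi_IC=C_I$ for all such $I$ if and only if $\pi_{I\cap J}C_I=\pi_{I\cap J}C_J$ whenever $|I\cap J|=p-1$.
\end{prop*}

\begin{proof}
If $C$ exists, both projections equal $\pi_{I\cap J}C$. For the converse we may assume $p\leq q$, as otherwise any $C$ will do.

Take indeterminates $x_{i,a}$ for $i\in[q]$ and $2\leq a\leq n_i$, and put $x_{i,1}=0$. An \emph{$I$-monomial} is a product $\prod_{i\in R}x_{i,a_i}$ with $R\subseteq I$ and all $a_i\geq 2$; we call the (possibly empty) set $R$ its \emph{support}. Encode a tensor $T$ on $I$ by the polynomial
\[
P(T)=\sum_{\ba}T(\ba)\prod_{i\in I}(1+x_{i,a_i}).
\]
This encoding has two properties.
\begin{itemize}
\item[$(i)$] $P$ is a bijection from the tensors on $I$ to the integer combinations of $I$-monomials. Indeed, for each $i$, the lists $1,1+x_{i,2},\dots,1+x_{i,n_i}$ and $1,x_{i,2},\dots,x_{i,n_i}$ are bases of the same $\Z$-module. Taking products over $i\in I$ gives two bases of the integer span of the $I$-monomials.
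\item[$(ii)$] For $J\subseteq I$, each $J$-monomial has the same coefficient in $P(\pi_JT)$ as in $P(T)$. Indeed, setting $x_{i,a}=0$ for all $i\notin J$ and all $a$ turns $P(T)$ into $P(\pi_JT)$.
\end{itemize}

Let $\mu$ be a $[q]$-monomial whose support $R$ has at most $p$ elements. We claim that $\mu$ has the same coefficient $c_\mu$ in $P(C_I)$ for all $p$-element sets $I\supseteq R$. For two such sets $I,J$ with $|I\cap J|=p-1$, the coefficients agree by $(ii)$ and the hypothesis. In general, we can pass from $I$ to $J$ by exchanging the elements of $I\setminus J$ for those of $J\setminus I$ one at a time, and every intermediate set contains $R$. This proves the claim.

By $(i)$, there is a tensor $C$ on $[q]$ with $P(C)=\sum_\mu c_\mu\mu$, where $\mu$ ranges over the monomials just considered. For each $p$-element set $I$, property $(ii)$ gives $P(\pi_IC)=P(C_I)$, and so $\pi_IC=C_I$ by $(i)$.
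\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{AB11}
Samson Abramsky and Adam Brandenburger.
\newblock The sheaf-theoretic structure of non-locality and contextuality.
\newblock {\em New J. Phys.}, 13:113036, 2011. arXiv:1102.0264.

\bibitem{BBKO21}
Libor Barto, Jakub Bul{\'{\i}}n, Andrei Krokhin, and Jakub Opr\v{s}al.
\newblock Algebraic approach to promise constraint satisfaction.
\newblock {\em J. ACM}, 68(4):28:1--28:66, 2021.

\bibitem{BHZ26}
Libor Barto, Maximilian Hadek, and Dmitriy Zhuk.
\newblock Toward a uniform algorithm and uniform reduction for constraint problems.
\newblock 2026. arXiv:2604.06335.

\bibitem{BG19}
Joshua Brakensiek and Venkatesan Guruswami.
\newblock An algorithmic blend of LPs and ring equations for promise CSPs.
\newblock In {\em Proc. SODA'19}, pages 436--455, 2019.

\bibitem{CZ23crystals}
Lorenzo Ciardo and Stanislav \v{Z}ivn\'y.
\newblock Approximate graph colouring and crystals.
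\newblock In {\em Proc. SODA'23}, 2023. arXiv:2210.08293.

\bibitem{CZhollow}
Lorenzo Ciardo and Stanislav \v{Z}ivn\'y.
\newblock Approximate graph colouring and the crystal with a hollow shadow.
\newblock arXiv:2211.03168.

\bibitem{CZ23minions}
Lorenzo Ciardo and Stanislav \v{Z}ivn\'y.
\newblock Hierarchies of minion tests for PCSPs through tensors.
\newblock In {\em Proc. SODA'23}, 2023. arXiv:2207.02277.

\bibitem{CG04}
Daniel Collins and Nicolas Gisin.
\newblock A relevant two qubit Bell inequality inequivalent to the CHSH inequality.
\newblock {\em J. Phys. A}, 37(5):1775--1787, 2004.

\bibitem{CGP26}
Jonas Conneryd, Yassine Ghannane, and Shuo Pang.
\newblock Lower bounds for CSP hierarchies through ideal reduction.
\newblock In {\em Proc. SODA'26}, 2026. arXiv:2511.17272.

\bibitem{GJ76}
Michael~R. Garey and David~S. Johnson.
\newblock The complexity of near-optimal graph coloring.
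\newblock {\em J. ACM}, 23(1):43--49, 1976.

\bibitem{KLS00}
Sanjeev Khanna, Nathan Linial, and Shmuel Safra.
\newblock On the hardness of approximating the chromatic number.
\newblock {\em Combinatorica}, 20(3):393--415, 2000.

\bibitem{OpenAI26}
OpenAI.
\newblock Hardness of finding large independent sets in three-colorable graphs.
\newblock Preprint, September 2026. \url{https://github.com/openai/math}.

\bibitem{WZ20}
Marcin Wrochna and Stanislav \v{Z}ivn\'y.
\newblock Improved hardness for $H$-colourings of $G$-colourable graphs.
\newblock In {\em Proc. SODA'20}, pages 1426--1435, 2020.

\end{thebibliography}
}

\end{document}
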